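\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Surface terms of statistical ensembles without activity expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Surface terms of the canonical, grand canonical and open statistical ensembles are established for a classical fluid with a finite-range, locally stable interaction at a hard wall. The only assumption on the state is of volume order: the boundary condition of a large cube must not change the mean of any extensive quantity per unit volume. No rate of decay of correlations is required, and nothing is assumed about the layer at the wall. It is proved that a single surface tension coefficient then exists and governs all three ensembles in every container with a Lipschitz boundary. For attractive interactions the assumption is equivalent to the absence of a density jump, so the liquid phase of the penetrable-sphere model is included.

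Finally, the number of surface particles is shown to obey the adsorption equation in integrated form.
\end{abstract}

\maketitle

\section{\label{sect:01}Introduction}

In paper \cite{Zask2010} it is argued that the canonical ensemble (CE) contains the same surface term $\sigma A$ as the grand canonical ensemble (GCE), and that this term enters the open statistical ensemble (OSE) of \cite{Zask2009} with the opposite sign. The argument uses series in powers of the activity, and so is restricted to a dilute gas. The same holds for the treatments of the GCE in \cite{Bellemans,ColletDunlop}.

Michelen and Perkins \cite{MP} went beyond these series. For repulsive pair potentials of finite range they proved that the GCE surface term exists in convex polytopes and balls under \emph{strong spatial mixing}. This means exponential decay of correlations for all inhomogeneous activities not exceeding the given one, in particular next to any wall. The range of activities where it holds was recently enlarged in \cite{Gobel}. For the CE, a bound of surface order on the finite-volume correction is proved at low density in \cite{PT}, but its coefficient is not identified. On the lattice, wall free energies of ferromagnets are obtained from correlation inequalities \cite{FC}.

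The present paper proves the three formulas of \cite{Zask2010} under a much weaker condition than that of \cite{MP}. The condition refers to one value of the activity, contains no rate, and only asks that boundary effects be small compared with the \emph{volume}. It does not ask for decay of correlations along the wall, which can fail even when the bulk state is unique \cite{Shlosman}. The interaction need not be repulsive or pairwise, and the container may be any Lipschitz domain. No local limit theorem or bound on the compressibility is needed for the CE.

For hard spheres the new conclusions, within the range of \cite{Gobel}, are the CE and OSE formulas and the general shape of the container. For the penetrable-sphere fluid all three formulas are obtained at every temperature, and at every activity where the density has no jump. Phase coexistence and forces of infinite range are not treated.

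Several tools are borrowed. The condition is a worst-case form of the F\o lner independence of Markov fields \cite{dHS}, measured in the Kantorovich distance as in \cite{DS}. Passing from mixing to ratios of partition functions goes back to \cite{Alexander}, and lexicographic telescoping of the pressure is used in \cite{GK,MarcusPavlov}. Section \ref{subsect:03b} uses the Shapley--Folkman argument \cite{Starr}. The principal new step is the sum rule of Section \ref{subsect:04c}, which removes the contribution of the interior without any summability of correlations.

\section{\label{sect:02}Primary definitions}

\subsection{\label{subsect:02a}Interaction}

Let $d\ge2$ be the dimension, $T$ the fixed temperature and $\beta=1/k_BT$. Distances are measured in the maximum norm, $|D|$ is the volume of a region $D$, and $n(\gamma)$ is the number of particles of a configuration $\gamma$.

The energy $U(\gamma)\in(-\infty,\infty]$ is measurable, is invariant under translations and rotations, and vanishes when $n(\gamma)\le1$. We assume that
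\begin{equation}
e^{-\beta U(\gamma\cup\bm r)}=e^{-\beta U(\gamma)}\,{\cal B}(\bm r|\gamma),\qquad 0\le{\cal B}\le{\cal B}_0,
\label{equ:001}
\end{equation}
where ${\cal B}_0$ is a constant (local stability) and ${\cal B}(\bm r|\gamma)$ depends only on the particles at distance less than 1 from $\bm r$ (finite range). Every radial pair potential of finite range is admitted if it is non-negative, or if it has a hard core and is bounded below. Many-body forces are admitted as well. A configuration is \emph{allowed} if all its finite parts have finite energy.

\subsection{\label{subsect:02b}Ensembles}

A \emph{system} $(D,\eta)$ consists of a bounded measurable region $D$ with mobile particles and an allowed configuration $\eta$ of fixed particles outside $D$. At activity $z$ its weights and partition function are
\begin{equation}
w(\gamma|\eta)=z^{n(\gamma)}e^{-\beta[U(\gamma\cup\eta)-U(\eta)]},\qquad
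\Xi(D|\eta)=\int_D w(\gamma|\eta)\,d\gamma .
\label{equ:002}
\end{equation}
Here $\int_D d\gamma=\sum_{m\ge0}\frac1{m!}\int_{D^m}d\bm r_1\dots d\bm r_m$, and only the particles of $\eta$ within unit distance of $D$ need be retained. Averages with the density $w/\Xi$ are written $\av{\cdot}_{D,\eta}$. We put $\Xi(D)=\Xi(D|\emptyset)$. The pressure $P(z)$ is the limit of $k_BT\ln\Xi(D)/|D|$ along cubes, and
\begin{equation}
\psi(\lambda)=\beta P(e^\lambda),\qquad \lambda=\ln z,
\label{equ:003}
\end{equation}
is convex and non-decreasing.

The container is $W=LW_0$, where $L\to\infty$ and $W_0$ is a bounded open set, not necessarily connected, which near each boundary point lies on one side of a Lipschitz graph. It has volume $V$ and surface area $A$. The $s$-neighborhood of $\partial W$ has volume $O(sA)$ for $s\le L$.

The GCE partition function is $\Xi(W)$. With $Z_N$ the configuration integral of $N$ particles in $W$, the $\Omega$-potential of the CE and the GCE probability of $N$ particles are
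\begin{equation}
\Omega_N(z)=F_N-\mu N=-k_BT\ln\frac{z^NZ_N}{N!},\qquad P_N=\frac{z^NZ_N}{N!\,\Xi(W)} .
\label{equ:004}
\end{equation}

A \emph{Gibbs state} is a distribution of allowed configurations $\omega$ in the whole space such that, for every bounded $D$, the particles in $D$ conditioned on $\omega\setminus D$ are distributed as in the system $(D,\omega\setminus D)$. For stable interactions of finite range a translation-invariant Gibbs state exists at every activity \cite{Dereudre}. The OSE partition function is $\Upsilon(W)=1/p_0$, where $p_0$ is the probability that $W$ is empty in a Gibbs state.

We fix an activity $z_0=e^{\lambda_0}$. All activities below satisfy $|\lambda-\lambda_0|\le2$, so that $z{\cal B}\le\kappa=e^2z_0{\cal B}_0$. Positive constants $C,c$ depend only on $d$, $U$, $T$, $z_0$ and $W_0$.

By (\ref{equ:001}), the one- and two-particle densities never exceed $\kappa$ and $\kappa^2$. Also,
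\begin{gather}
0\le\ln\Xi(D|\eta)-\ln\Xi(D'|\eta)\le\kappa|D\setminus D'|\qquad(D'\subset D),
\label{equ:005}\\
|\ln\Xi(D|\eta\cup\bm r)-\ln\Xi(D|\eta)|\le2^d\kappa .
\label{equ:006}
\end{gather}
To get (\ref{equ:005}), bound the factor of each particle in $D\setminus D'$ by $\kappa$. To get (\ref{equ:006}), apply (\ref{equ:005}) to both terms with the unit neighborhood of $\bm r$ removed.

\subsection{\label{subsect:02c}Regular activities}

Call a measurable function $f(\gamma)$ \emph{extensive} if adding one particle changes it by at most 1. Such a function may at first be given only on a family of configurations closed under removal of particles. It then extends to all finite configurations as the minimum of $f(\gamma')+n(\gamma\setminus\gamma')$ over the $\gamma'\subset\gamma$ in that family.

For a cube $K$ of integer side $k$, at activity $z_0$, put
\begin{equation}
\delta_k=k^{-d}\sup_{\eta}\ \sup_{f\ \text{extensive}}\big|\av{f}_{K,\eta}-\av{f}_{K,\emptyset}\big| .
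\label{equ:007}
\end{equation}
The activity $z_0$ is called \emph{regular} if $\liminf_{k\to\infty}\delta_k=0$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $z_0$ be regular. Then the bulk density $\varrho_0=\psi'(\lambda_0)$ exists and is positive. There is a number $\sigma=\sigma(z_0,T)$, independent of $W_0$, such that the following hold as $L\to\infty$.}

\emph{CE. If $N/V\to\varrho_0$ and $z_N$ minimizes $\beta P(z)-(N/V)\ln z$, then}
\begin{equation}
\Omega_N(z_N)=-P(z_N)V+\sigma A+o(A).
\label{equ:008}
\end{equation}
\emph{If $N=\varrho_0V+O(A)$, one may replace $z_N$ by $z_0$.}

\emph{GCE. If $z=z_0$, or more generally $z\to z_0$ in any manner, then}
\begin{equation}
\ln\Xi(W)=\beta[P(z)V-\sigma A]+o(A).
\label{equ:009}
\end{equation}

\emph{OSE. In every Gibbs state at activity $z_0$,}
\begin{equation}
\ln\Upsilon(W)=\beta[P(z_0)V+\sigma A]+o(A).
\label{equ:010}
\end{equation}

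\subsection{\label{subsect:02d}Examples}

\emph{Mixing in the bulk.} Let $K'$ be the cube of side $k-2\sqrt k$ concentric with $K$. Let $v_k$ be the largest total variation distance between the distributions in $K'$ of the systems $(K,\eta)$ and $(K,\emptyset)$. Erasing the particles outside $K'$ changes $\av f$ by at most $Ck^{d-1/2}$. Since $|f-f(\emptyset)|\le n$ and $\av{n^2}\le Ck^{2d}$, the Cauchy--Schwarz inequality gives $\delta_k\le C(k^{-1/2}+v_k^{1/2})$. So $v_k\to0$, at any rate, implies regularity.

For repulsive pair potentials, strong spatial mixing gives $v_k\le Ck^de^{-c\sqrt k}$. It holds for all $z$ below the spectral threshold of \cite{Gobel}. For three-dimensional hard spheres of diameter $a$ this includes the range $\frac43\pi a^3z<11.6$.

\emph{Attractive interactions.} Suppose that ${\cal B}(\bm r|\gamma)$ does not decrease when particles are added to $\gamma$. The Holley--Preston inequality \cite{GeorgiiKuneth} then states that $\av{f}_{K,\eta}\ge\av{f}_{K,\emptyset}$ for every increasing $f$. If $f$ is extensive, both $n+f$ and $n-f$ are increasing. Hence
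\begin{equation}
\delta_k=k^{-d}\sup_\eta\big[\av{n}_{K,\eta}-\av{n}_{K,\emptyset}\big].
\label{equ:011}
\end{equation}
By (\ref{equ:005}), the convex functions $k^{-d}\ln\Xi(K|\eta)$ of $\lambda$ tend to $\psi$ uniformly in $\eta$. Their derivatives do the same wherever $\psi'$ exists, and there $\delta_k\to0$. The converse is part of the Theorem. Thus \emph{for an attractive interaction an activity is regular if and only if the pressure is differentiable at it}. At each temperature this excludes at most countably many activities.

The penetrable-sphere model \cite{WR} is of this type. Its energy is the volume of the union of equal balls centered at the particles, minus the sum of their volumes. At low temperature its Gibbs state is unique, and the pressure is therefore differentiable, at every activity except that of liquid--gas coexistence \cite{DH}. The Theorem then covers the whole gas branch and the whole liquid branch of the isotherm.

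\subsection{\label{subsect:02e}Comparison of averages}

Regularity enters the proof through one estimate. Consider two systems, with activities $z$ and $z'$, whose mobile regions both contain a set $G$. Let $f$ be extensive and depend only on the particles in $G$. Then for every $k$
\begin{equation}
|\av f-\av f'|\le C\big(\theta|G|+|\partial_kG|\big),\qquad
\theta=\delta_k+\frac1k+k^d\Big(\Big|\ln\frac z{z_0}\Big|+\Big|\ln\frac{z'}{z_0}\Big|\Big),
\label{equ:012}
\end{equation}
where $\partial_kG$ is the set of points of $G$ within distance $k+1$ of its complement.

To prove this, tile space with cubes of side $k+1$. In each tile contained in $G$ keep the cube of side $k$ at its lowest corner. The rest of $G$ has volume at most $d|G|/k+|\partial_kG|$. Erasing the particles there changes either average by at most $\kappa$ times this volume.

Given all particles outside the kept cubes, these cubes are independent systems $(K,\eta)$. Replace them one at a time by the system $(K,\emptyset)$ at activity $z_0$. Changing the activity costs at most $Ck^{2d}|\ln(z/z_0)|$ per cube, because $|\partial\av f/\partial\lambda|=|\operatorname{Cov}(f,n)|\le\av{n^2}$. Removing $\eta$ then costs at most $\delta_kk^d$. Both systems lead to the same product distribution, and (\ref{equ:012}) follows.

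We write $\varepsilon_k=\delta_k+1/k$ and $J_k=\{z:|\ln(z/z_0)|\le k^{-d-1}\}$. For $z,z'\in J_k$ we have $\theta\le3\varepsilon_k$, and by regularity $\varepsilon_k$ can be made arbitrarily small.

\section{\label{sect:03}Canonical ensemble}

In this section (\ref{equ:008}) is reduced to (\ref{equ:009}). The latter is proved independently in Section \ref{sect:04}.

\subsection{\label{subsect:03a}The volume term}

Apply (\ref{equ:012}) to $f=n$ in a large cube and integrate over $\lambda$. This gives
\[
\psi(\lambda_0+t)+\psi(\lambda_0-t)-2\psi(\lambda_0)\le C\varepsilon_kt\qquad(0<t\le k^{-d-1}).
\]
So the convex function $\psi$ is differentiable at $\lambda_0$.

Next we need a lower bound on fluctuations, of the type found in \cite{Ginibre}. A large cube of volume $V$ contains $cV$ disjoint cubes of side 3. Given the particles outside their central unit cubes, these unit cubes are independent. By (\ref{equ:005}), the frame around each of them is empty with probability at least $e^{-3^d\kappa}$. In that event the conditional variance of its particle number is at least $c$. Hence $\operatorname{Var}n\ge cV$, and $\psi$ is strongly convex for $|\lambda-\lambda_0|\le2$. In particular $\varrho_0>0$.

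It follows that, when $N/V\to\varrho_0$, the minimizer $\lambda_N=\ln z_N$ is unique for large $L$ and tends to $\lambda_0$. Moreover,
\begin{equation}
\psi(\lambda_N+t)-\psi(\lambda_N)-tN/V\ge ct^2\qquad(|t|\le1).
\label{equ:013}
\end{equation}
By (\ref{equ:004}) and (\ref{equ:009}), formula (\ref{equ:008}) is equivalent to
\begin{equation}
\ln P_N=o(A)\qquad\text{at }z=z_N.
\label{equ:014}
\end{equation}
Replacing $z_N$ by $z_0$ changes $\beta[\Omega_N+PV]$ by $V[\psi(\lambda_0)-\psi(\lambda_N)]+(\lambda_N-\lambda_0)N$. By convexity this lies between 0 and $(\lambda_N-\lambda_0)(N-\varrho_0V)$. It is therefore $o(A)$ when $N=\varrho_0V+O(A)$.

\subsection{\label{subsect:03b}Concavity in the number of particles}

Let $a_m$ be the $m$-particle term of $\Xi(D|\eta)$, at an activity with $|\lambda-\lambda_0|\le1$. For real $x$ define
\begin{equation}
H(x)=\min_{|t|\le1}\ln\sum_ma_me^{t(m-x)},\qquad
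\check H(x)=\max_m\big[\ln a_m-|m-x|\big],\qquad
\Delta(D)=\sup_x\big[H(x)-\check H(x)\big].
\label{equ:015}
\end{equation}
Thus $\Delta$ measures the failure of $\ln a_m$ to be concave. Since $\check H(x)\ge-|x|$ and $H(x)\le\kappa|D|-|x|$, we have $\Delta(D)\le\kappa|D|$.

If $D$ is a finite union of pieces $D_i$ at mutual distances at least 1, then
\begin{equation}
\Delta(D)\le\max_i\Delta(D_i)+C\sum_i\ln(2+|D_i|).
\label{equ:016}
\end{equation}
Indeed, put $M_i(t)=\max_m[\ln a^{(i)}_m+tm]$. The mean number of particles in $D_i$ is at most $\kappa|D_i|$. By Markov's inequality, $M_i(t)$ is within $C\ln(2+|D_i|)$ of $\ln\sum_ma^{(i)}_me^{tm}$.

Fix $x$, and let $t_*$ minimize $\sum_iM_i(t)-tx$ on $[-1,1]$. The left and right derivatives $m_i^-\le m_i^+$ of $M_i$ at $t_*$ are maximizers in its definition. Let $x'$ be the point of $[\sum m_i^-,\sum m_i^+]$ nearest to $x$. If $x'\ne x$, minimality forces $t_*=\operatorname{sign}(x-x')$. So in all cases $|x-x'|=t_*(x-x')$.

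Passing from $m_i^-$ to $m_i^+$ one piece at a time, we can write $x'=\sum_{i\ne j}m_i+y$ with $m_i\in\{m_i^-,m_i^+\}$ and $y\in[m_j^-,m_j^+]$. Since $y$ is a subgradient of $M_j$ at $t_*$, we have $H_j(y)\ge M_j(t_*)-t_*y$. Let $m_j$ attain $\check H_j(y)$, and put $m=\sum_im_i$. As $a_m\ge\prod_ia^{(i)}_{m_i}$,
\begin{align*}
\ln a_m-|m-x|&\ge\sum_{i\ne j}\big[M_i(t_*)-t_*m_i\big]+\check H_j(y)-t_*(x-x')\\
&\ge\sum_iM_i(t_*)-t_*x-\Delta(D_j).
\end{align*}
This proves (\ref{equ:016}).

Now let $\Delta_b$ be the supremum of $\Delta(D)$ over all systems with $D$ inside a cube of side $b$. For $b>1$, remove from $D$ the $d$ middle slabs of this cube, each of thickness 1. By (\ref{equ:005}) this lowers $H$ by at most $\kappa db^{d-1}$, and it does not raise $\check H$. What remains is $2^d$ separated pieces, so (\ref{equ:016}) gives $\Delta_b\le\Delta_{b/2}+Cb^{d-1}$. Since $\Delta_b\le\kappa$ for $b\le1$, we obtain
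\begin{equation}
\Delta_b\le Cb^{d-1}\qquad(b\ge1).
\label{equ:017}
\end{equation}

\subsection{\label{subsect:03c}Probability of a given number of particles}

Bound (\ref{equ:017}) is of surface order. To improve it to $o(A)$, we cut $W$ into many pieces by freezing the particles on a grid. By (\ref{equ:016}) only one piece then contributes its defect. Averages in this subsection refer to the GCE in $W$, at $z=z_N$ unless another activity is indicated. The parameter $t$ may depend on $L$.

Fix an integer $q$ and put $b=\lfloor L/q\rfloor$. For $j=0,\dots,b-1$, let $S_j$ be the set of points of $W$ having some coordinate in $[j,j+1)+b\mathbb Z$. Let $X_{t,j}(\zeta)$ be the logarithm of the ratio of the probability densities, at activities $ze^t$ and $z$, of the configuration $\zeta$ in $S_j$:
\begin{equation}
X_{t,j}(\zeta)=t\,n(\zeta)+\ln\Xi_{ze^t}(W\setminus S_j|\zeta)-\ln\Xi_z(W\setminus S_j|\zeta)+\text{const}.
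\label{equ:018}
\end{equation}
Each point lies in at most $d$ of the sets $S_j$. By (\ref{equ:006}), $\sum_jX_{t,j}$ is therefore extensive up to a constant factor. Positivity of relative entropy gives $\av{X_{t,j}}_z\le0\le\av{X_{t,j}}_{ze^t}$. Hence (\ref{equ:012}) with $G=W$ yields $\sum_j|\av{X_{t,j}}|\le C(\theta V+kA)$. This is $o(V)$ when $t\to0$, because $k$ is arbitrary. Also, $\av{e^X}=1$ implies $\av{|X|}\le2+|\av X|$. Therefore
\begin{equation}
\frac1b\sum_j\av{|X_{t,j}|}=o(A)\qquad(t\to0).
\label{equ:019}
\end{equation}

Fix $\epsilon>0$, put $x=N+2\epsilon A$, and define $h(t)=\ln\av{e^{t(n-x)}}$. From (\ref{equ:009}) and (\ref{equ:013}),
\begin{equation}
h(t)\ge cVt^2-o(A)\qquad(t\to0).
\label{equ:020}
\end{equation}
Since $h(0)=0$, there are $t_-<0<t_+$, both $O(\sqrt{A/V})$, with $h(t_\pm)=\epsilon A$.

Apply (\ref{equ:019}) at the four points $t_\pm$ and $t_\pm/2$. By Markov's inequality there are an index $j$ and a set of configurations $\zeta$ in $S_j$, of probability at least $1/2$, on which all four values $X_{t,j}(\zeta)$ are uniformly $o(A)$. For such $\zeta$ consider the conditional generating function
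\[
h_\zeta(t)=\ln\av{e^{t(n-x)}\,|\,\zeta}=h(t)+X_{t,j}(\zeta).
\]
It is convex, and
\[
h_\zeta(0)=0,\qquad h_\zeta(t_\pm)=\epsilon A+o(A),\qquad h_\zeta(t_\pm/2)\ge-o(A).
\]
A convex function lies above the continuations of its chords. The chord over $[0,t_+]$ gives $h_\zeta\ge0$ for $t\ge t_+$. The chord over $[0,t_+/2]$ gives $h_\zeta\ge-o(A)$ on $[t_+/2,t_+]$. The chord over $[t_+/2,t_+]$ gives $h_\zeta\ge-\epsilon A-o(A)$ on $[0,t_+/2]$. Negative $t$ are treated in the same way, so
\begin{equation}
\min_{|t|\le1}h_\zeta(t)\ge-\epsilon A-o(A).
\label{equ:021}
\end{equation}

The system $(W\setminus S_j,\zeta)$ consists of at most $Cq^d$ separated pieces, each inside a cube of side $b$. By (\ref{equ:016}) and (\ref{equ:017}) its defect is at most $C(L/q)^{d-1}+Cq^d\ln L$. Choose $q$ so large that this is below $\epsilon A/2$ for large $L$. Then (\ref{equ:015}), applied at $x-n(\zeta)$, and (\ref{equ:021}) give an integer $m$, depending on $\zeta$, with
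\[
\ln\operatorname{Prob}(n=m\,|\,\zeta)-|m-x|\ge-2\epsilon A .
\]
Both terms on the left are non-positive. So $N\le m\le N+4\epsilon A$, and averaging over $\zeta$ yields
\begin{equation}
\sum_{N\le m\le N+4\epsilon A}P_m\ge\tfrac12e^{-2\epsilon A}.
\label{equ:022}
\end{equation}
Finally, (\ref{equ:001}) gives $P_{m+1}\le\kappa VP_m/(m+1)\le CP_m$ for $m\ge N$. Hence $0\ge\ln P_N\ge-C\epsilon A$ for large $L$. Since $\epsilon$ is arbitrary, (\ref{equ:014}) follows.

\section{\label{sect:04}Grand canonical ensemble}

We write $\ln\Xi(W)$ as a sum over blocks and show that the interior blocks give only the volume term. The remaining sum is local and is evaluated geometrically. For a cube $Q$, the symbols $3Q$ and $5Q$ denote the concentric cubes with sides 3 and 5 times larger.

\subsection{\label{subsect:04a}Local changes of the partition function}

Let $Q$ be a cube of side $\ell\ge6$, and let $E\subset D\cap Q$. Let $\xi$ be a configuration in $E$ such that $\eta\cup\xi$ is allowed. Freezing $E$ in the configuration $\xi$ changes the logarithm of the partition function by
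\begin{equation}
Y(D,\eta)=\ln\Xi(D|\eta)-\ln\Xi(D\setminus E|\eta\cup\xi).
\label{equ:023}
\end{equation}
By (\ref{equ:005}), $|Y|\le\kappa(\ell+2)^d$. We claim that if two systems $(D,\eta)$ and $(D',\eta')$ with the same activity coincide in $3Q$, then
\begin{equation}
|Y(D,\eta)-Y(D',\eta')|\le C\big(\theta\ell^{d-1}+|\partial_kG|/\ell\big),\qquad
G=\{\bm r\in D:1\le\dist(\bm r,Q)<\lfloor\ell\rfloor-1\}.
\label{equ:024}
\end{equation}

Divide $G$ into the shells $G_j=\{\bm r\in D:j\le\dist(\bm r,Q)<j+1\}$, $j=1,\dots,\lfloor\ell\rfloor-2$. Let $I_j$ and $O_j$ be the parts of $D$ inside and outside $G_j$. These parts do not interact, so
\begin{equation}
\Xi(D|\eta)=\int_{G_j}w(\zeta|\eta)\,\Xi(I_j|\eta\cup\zeta)\,\Xi(O_j|\eta\cup\zeta)\,d\zeta .
\label{equ:025}
\end{equation}
Label the systems $(D,\eta)$ and $(D\setminus E,\eta\cup\xi)$ by 1 and 2, and their primed counterparts by $1'$ and $2'$. The first two factors in (\ref{equ:025}) do not change under priming. The third does not change on passing from 1 to 2. Thus the single function
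\[
u_j(\zeta)=\ln\Xi(O_j|\eta\cup\zeta)-\ln\Xi(O_j'|\eta'\cup\zeta)
\]
satisfies, for both $i=1$ and $i=2$,
\[
\Xi_i/\Xi_{i'}=\av{e^{u_j}}_{i'}=1/\av{e^{-u_j}}_i .
\]
Jensen's inequality gives $\av{u_j}_{i'}\le\ln(\Xi_i/\Xi_{i'})\le\av{u_j}_i$. Subtracting the two cases, we get
\begin{equation}
\av{u_j}_{1'}-\av{u_j}_2\le Y(D,\eta)-Y(D',\eta')\le\av{u_j}_1-\av{u_j}_{2'}.
\label{equ:026}
\end{equation}
There are at least $\ell/2$ shells, and they are disjoint. By (\ref{equ:006}), $\sum_ju_j$ is extensive up to a constant factor. Summing (\ref{equ:026}) over $j$ and applying (\ref{equ:012}) proves (\ref{equ:024}). It is this average over shells that turns a hypothesis of volume order into an estimate of surface order.

\subsection{\label{subsect:04b}The sum over blocks}

For the rest of this section let $k\ge3$, $\ell=k^2$ and $z\in J_k$. Choose a translation-invariant Gibbs state at activity $z$. Let $\omega$ be its random configuration and $\E$ its expectation.

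For $D\subset W$ introduce two partition functions,
\begin{equation}
\Xi^0(D)=\Xi\big(D\,\big|\,\omega\cap(W\setminus D)\big),\qquad \Xi^1(D)=\Xi(D\,|\,\omega\setminus D).
\label{equ:027}
\end{equation}
In the first the exterior of $W$ is empty, and in the second it is filled with fluid.

Tile space with half-open cubic blocks $Q$ of side $\ell$, ordered lexicographically. Let $D_Q$ be the part of $W$ lying in $Q$ and in the later blocks. Put
\begin{equation}
Y^i_Q(W)=\ln\Xi^i(D_Q)-\ln\Xi^i(D_Q\setminus Q),\qquad i=0,1.
\label{equ:028}
\end{equation}
These are increments of the form (\ref{equ:023}), with $E=W\cap Q$ and $\xi=\omega\cap E$. Their sum telescopes:
\begin{equation}
\sum_QY^i_Q(W)=\ln\Xi^i(W),\qquad \Xi^0(W)=\Xi(W).
\label{equ:029}
\end{equation}

For any bounded region $W\supset3Q$ we have
\begin{equation}
\E Y^1_Q(W)\le\beta P\ell^d\le\E Y^0_Q(W).
\label{equ:030}
\end{equation}
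To see this, take two regions $W,W'\supset3Q$, and let $D'_Q$ refer to $W'$. In the Gibbs state, the conditional density of $\xi=\omega\cap Q$ given $\omega\setminus D'_Q$ is $w\exp[-Y^1_Q(W')]$. Here $w$ is the weight of $\xi$ in the field of the particles of the earlier blocks. The function $w\exp[-Y^0_Q(W)]$, with the same $w$, is also a probability density in $\xi$. Apart from $\xi$ it depends only on the earlier blocks, which lie outside $D'_Q$. Positivity of relative entropy gives $\E Y^1_Q(W')\le\E Y^0_Q(W)$.

So (\ref{equ:030}) holds with $\beta P\ell^d$ replaced by $p_*=\sup_{W'}\E Y^1_Q(W')$. By translation invariance $p_*$ does not depend on $Q$. For a cube $W$ made of $m^d$ blocks, (\ref{equ:029}) now gives, at fixed $\ell$,
\[
\E\ln\Xi^1(W)-O(m^{d-1})\le m^dp_*\le\ln\Xi(W)+O(m^{d-1}).
\]
By (\ref{equ:005}) the two logarithms differ by $O(m^{d-1})$. Hence $p_*=\beta P\ell^d$, which proves (\ref{equ:030}).

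Return to the container $W=LW_0$, with $L\ge5\ell$. Call a block \emph{deep} if $5Q\subset W$. The other blocks meeting $W$ are \emph{boundary} blocks, and there are at most $CA/\ell^{d-1}$ of them. From (\ref{equ:029}) and (\ref{equ:030}),
\begin{gather}
\Phi(W)\equiv\ln\Xi(W)-\beta PV=\sum_{\rm boundary}\big[\E Y^0_Q-\beta P|W\cap Q|\big]+{\cal R},
\label{equ:031}\\
0\le{\cal R}\le\sum_{\rm deep}\E\big(Y^0_Q-Y^1_Q\big).
\label{equ:032}
\end{gather}

Below, (\ref{equ:024}) is applied a bounded number of times to each boundary block. The mobile region is always the intersection of $W$ with a union of blocks. In that case $|\partial_kG|$ is at most $Ck\ell^{d-1}$ plus the volume of the part of $3Q$ within distance $k+1$ of $\partial W$. The errors of all these applications therefore add up to at most
\begin{equation}
CA(\theta+k/\ell)\le C\varepsilon_kA .
\label{equ:033}
\end{equation}

\subsection{\label{subsect:04c}Contribution of the interior}

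The number of deep blocks is of volume order, so (\ref{equ:032}) cannot be estimated term by term. Instead we compute the same total in a second order, in which all deep blocks come last.

Let $D_*$ be the union of the deep blocks. For a boundary block $Q$ define $\tilde Y^i_Q$ as in (\ref{equ:028}), with $D_Q$ replaced by $D_Q\cup D_*$. Then
\[
\sum_{\rm boundary}\tilde Y^i_Q=\ln\Xi^i(W)-\ln\Xi^i(D_*).
\]
The set $D_*$ does not interact with the exterior of $W$, so $\Xi^0(D_*)=\Xi^1(D_*)$. Comparison with (\ref{equ:029}) gives the exact sum rule
\begin{equation}
\sum_{\rm deep}\big(Y^0_Q-Y^1_Q\big)=\sum_{\rm boundary}\Big[\big(\tilde Y^0_Q-\tilde Y^1_Q\big)-\big(Y^0_Q-Y^1_Q\big)\Big].
\label{equ:034}
\end{equation}

There are two kinds of terms on the right.

(a) If $3Q\subset W$, the systems with $i=0$ and $i=1$ coincide in $3Q$. Then (\ref{equ:024}) bounds $\tilde Y^0_Q-\tilde Y^1_Q$ and $Y^0_Q-Y^1_Q$.

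(b) If $3Q\not\subset W$, no block $Q'\subset3Q$ is deep, because $5Q'\supset3Q$. The systems with and without the tilde then coincide in $3Q$, and (\ref{equ:024}) bounds $\tilde Y^i_Q-Y^i_Q$ for each $i$.

By (\ref{equ:033}) we conclude that
\begin{equation}
0\le{\cal R}\le C\varepsilon_kA .
\label{equ:035}
\end{equation}

\subsection{\label{subsect:04d}The surface tension coefficient}

Let $Q_0$ be the block at the origin. For any measurable set $W$ define
\begin{equation}
\varphi(W)=\E Y^0_{Q_0}(W\cap3Q_0)-\frac{|W\cap Q_0|}{\ell^d}\,\E Y^0_{Q_0}(3Q_0).
\label{equ:036}
\end{equation}
This functional depends only on $W\cap3Q_0$. It vanishes if $W\supset3Q_0$ or if $W\cap Q_0$ is empty. By (\ref{equ:005}), (\ref{equ:006}) and the bound $\kappa$ on the density of $\omega$,
\begin{equation}
|\varphi(W)-\varphi(W')|\le C\,|(W\triangle W')\cap3Q_0| ,
\label{equ:037}
\end{equation}
where $\triangle$ is the symmetric difference.

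In (\ref{equ:031}) replace $Y^0_Q(W)$ by $Y^0_Q(W\cap3Q)$, using (\ref{equ:024}). Also replace $\beta P\ell^d$ by $\E Y^0_{Q_0}(3Q_0)$. By (\ref{equ:030}) and (\ref{equ:024}), these two numbers differ by at most $C\varepsilon_k\ell^{d-1}$. Together with (\ref{equ:033}) and (\ref{equ:035}) this gives
\begin{equation}
\Big|\Phi(W)-\sum_{\bm r\in\ell\mathbb Z^d}\varphi(W-\bm r)\Big|\le C\varepsilon_kA .
\label{equ:038}
\end{equation}
The same bound holds for every rotated and shifted copy of $W$, and $\Phi$ takes the same value on all of them. Average over rotations and over shifts in $Q_0$. With $\bar\varphi(W)$ the mean of $\varphi(RW)$ over rotations $R$, we find
\begin{equation}
\Big|\Phi(W)-\ell^{-d}\int\bar\varphi(W-\bm r)\,d\bm r\Big|\le C\varepsilon_kA .
\label{equ:039}
\end{equation}

The integrand vanishes unless $\bm r$ is within $C\ell$ of $\partial W$. Let $\chi(s)$ be the value of $\bar\varphi$ on the half-space $\{\bm u:\bm u\cdot\bm\nu<-s\}$. It does not depend on the unit normal $\bm\nu$.

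By a partition of unity it suffices to consider a chart in which $W_0$ lies below the graph of a Lipschitz function $g$. Put $\bm r=(L\bm y,Lg(\bm y)+s)$, so that $d\bm r=L^{d-1}d\bm y\,ds$ and only $|s|\le C\ell$ contributes. Near the origin,
\[
W-\bm r=\big\{(\bm u',u_d):u_d+s<L[g(\bm y+\bm u'/L)-g(\bm y)]\big\}.
\]
By Rademacher's theorem, for almost every $\bm y$ this set converges locally in volume to the half-space $\{u_d+s<\nabla g\cdot\bm u'\}$. By (\ref{equ:037}) the integrand tends to $\chi(s/{\cal J})$, where ${\cal J}=\sqrt{1+|\nabla g|^2}$. Integration over $s$ produces the factor ${\cal J}$, and ${\cal J}\,d\bm y$ is the element of area. Dominated convergence applies, uniformly in $z$ because (\ref{equ:037}) is uniform. Thus
\begin{equation}
\limsup_{L\to\infty}\ \sup_{z\in J_k}\Big|\frac{\Phi(W)}A-\tau_k(z)\Big|\le C\varepsilon_k,\qquad
\tau_k(z)=\ell^{-d}\int\chi(s)\,ds ,
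\label{equ:040}
\end{equation}
and $\tau_k$ does not depend on $W_0$.

Apply (\ref{equ:040}) to one sufficiently large fixed cube. For this cube $\Phi$ is continuous in $z$, so $\limsup_{z\to z_0}|\tau_k(z)-\tau_k(z_0)|\le C\varepsilon_k$. Consequently, for every $W_0$, all limit points of $\Phi(W)/A$ as $L\to\infty$ and $z\to z_0$ lie within $C\varepsilon_k$ of $\tau_k(z_0)$.

Let $k\to\infty$ along a sequence with $\varepsilon_k\to0$. Then the limit of $\Phi(W)/A$ exists and is the same for all $W_0$. Denoting it by $-\beta\sigma$, we obtain (\ref{equ:009}), and with it (\ref{equ:008}). We also obtain an approximation of $\sigma$ by integrals over a bounded region:
\begin{equation}
|\beta\sigma+\tau_k(z_0)|\le C(\delta_k+1/k).
\label{equ:041}
\end{equation}

\section{\label{sect:05}Open statistical ensemble}

Let $Q$ be the $L$-fold dilation of a fixed cube containing the closure of $W_0$ in its interior. In any Gibbs state at activity $z_0$,
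\begin{equation}
p_0=\E\frac{\Xi(3Q\setminus W|\eta)}{\Xi(3Q|\eta)},\qquad\eta=\omega\setminus3Q .
\label{equ:042}
\end{equation}
Apply (\ref{equ:024}) with $D=D'=3Q$, $E=W$ and $\xi=\eta'=\emptyset$. Removing $\eta$ changes the logarithm of the ratio by at most $C(\varepsilon_kL^{d-1}+kL^{d-2})$, uniformly in $\eta$. Since $k$ is arbitrary,
\begin{equation}
\ln\Upsilon(W)=\ln\Xi(3Q)-\ln\Xi(3Q\setminus W)+o(A).
\label{equ:043}
\end{equation}
Up to sets of zero volume, $3Q$ and $3Q\setminus W$ are dilations of fixed Lipschitz containers. The second has volume smaller by $V$ and area larger by $A$. Formula (\ref{equ:009}) therefore gives (\ref{equ:010}), and the Theorem is proved.

So the opposite signs of the surface terms in the GCE and the OSE, found in \cite{Zask2009,Zask2010} from the series, hold at every regular activity. An empty region of the fluid acts as a hard solid and adds its own boundary to the system.

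\section{\label{sect:06}Surface particles}

Following \cite{Zask2010}, define the number of surface particles by
\begin{equation}
N_S(z)=\int_W\big[\varrho_G(\bm r,z)-\varrho(z)\big]\,d\bm r ,
\label{equ:044}
\end{equation}
where $\varrho_G$ is the GCE density in $W$. The bulk density $\varrho(z)=\psi'(\ln z)$ exists for all but countably many $z$. Since $N_S=\partial\Phi/\partial\ln z$, formula (\ref{equ:009}) gives, for any two regular activities $z_1$ and $z_2$,
\begin{equation}
\lim_{L\to\infty}\frac1A\int_{z_1}^{z_2}N_S(z)\,\frac{dz}z=-\beta\big[\sigma(z_2,T)-\sigma(z_1,T)\big].
\label{equ:045}
\end{equation}
This is the adsorption equation $N_S=-A(\partial\sigma/\partial\mu)_T$ in integrated form. It holds even if phase transitions lie between $z_1$ and $z_2$.

Because (\ref{equ:009}) allows $z\to z_0$, the coefficient $\sigma$ is continuous on the set of regular activities. Its differentiability is not asserted, since a transition at the wall, such as layering or prewetting, would make the adsorption jump. Equation (\ref{equ:045}) remains valid in that case as well.

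\end{document}
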